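\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Outer radii of simplices of given diameter]{Outer radii of simplices of given diameter and extremality of the regular simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Outer radius, enclosing cylinder, regular simplex, Jung's theorem, Kolmogorov width}

\begin{document}

\begin{abstract}
We show that for all sufficiently large $n$ and every $j$, the regular simplex has the largest outer $j$-radius among all $n$-simplices of given diameter. For the radius of the smallest enclosing cylinder ($j=n-1$) we prove this in every dimension, with equality only for the regular simplex. Thus the values found by Pukhov and by Brandenberg and Theobald for regular simplices are sharp bounds for arbitrary simplices. We also show that among all convex bodies the regular simplex maximizes the Perel'man--Pukhov quotients of outer and inner radii up to a factor of $2.2$.
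\end{abstract}

\maketitle

\section{Introduction}

For a convex body $C\subset\E^n$ and $1\le j\le n$, the \emph{outer $j$-radius} $R_j(C)$ is the least $\rho$ such that $C$ lies within distance $\rho$ of an $(n-j)$-flat. So $R_n$ is the circumradius, $2R_1$ is the width, and $R_{n-1}$ is the radius of a smallest enclosing cylinder. Let $T^n_1$ be the regular $n$-simplex with unit edges. Brandenberg and Theobald \cite[Theorem~2]{BT} determined $R_{n-1}(T_1^n)$ for even $n$, the last unknown outer radius of $T_1^n$. We remove the hypothesis of regularity.

\begin{thm}\label{th:all}
There is an $n_0$ such that for all $n\ge n_0$, all $1\le j\le n$ and every $n$-simplex $S$ of diameter $1$,
\[ R_j(S)\ \le\ R_j(T_1^n). \]
In particular $R_j(S)\le\sqrt{j/(2(n+1))}$ unless $n$ is even and $j\in\{1,n-1\}$.
\end{thm}

For cylinders we need no restriction on the dimension.

\begin{thm}\label{th:cyl}
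Let $n\ge2$ and let $S$ be an $n$-simplex of diameter $1$. Then
\[
R_{n-1}(S)\ \le\ \begin{cases}\sqrt{\frac{n-1}{2(n+1)}}&\text{for odd $n$,}\\[1ex]
\frac{2n-1}{2\sqrt{2n(n+1)}}&\text{for even $n$,}\end{cases}
\]
with equality if and only if $S$ is regular.
\end{thm}

The case $j=n$ of Theorem~\ref{th:all} is Jung's theorem \cite{Ju}, and the case $j=1$ is due to Alexander \cite{Al}. For the other values of $j$ we know of earlier sharp results only for special simplices; for the regular one see \cite{Pu80,We,Br,BT}. Comparing edge lengths is not enough, because shortening all edges can increase $R_j$: consider a flat triangle and a small equilateral one.

We expect Theorem~\ref{th:all} to hold for all $n$, but we do not prove this. Finitely many pairs $(n,j)$ remain open. Our $n_0$ comes from Ramsey's theorem and is very large, and we do not determine the equality cases for $2\le j\le n-2$.

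For general bodies, the radii of $T_1^n$ enter a conjecture on the \emph{inner $i$-radius} $r_i(C)$, the largest radius of an $i$-dimensional ball in $C$. Pukhov \cite{Pu79} and Perel'man \cite{Pe} proved $R_{n-i+1}/r_i\le i+1$, and the regular simplex is conjectured to maximize this quotient. Gonz\'alez Merino, Mar\'in Gimeno and Runge \cite{GMR} recently obtained the bound $2^{n-i}\sqrt{(n-i+1)(i+1)}$, which has the right order when $n-i$ is fixed. We obtain the right order for all $i$ and $n$.

\begin{thm}\label{th:pp}
For every convex body $C\subset\E^n$ and $j=n-i+1$,
\[
\frac{R_j(C)}{r_i(C)}\ \le\ \min\Big\{\sqrt{e\,j(n+1)},\ i+1\Big\}\ \le\ 2.2\,\frac{R_j(T_1^n)}{r_i(T_1^n)}\,.
\]
\end{thm}

The bound in Theorem~\ref{th:all} leaves no room for rounding errors. When $n-j$ is small, we apply Jung's theorem to large blocks of vertices and absorb the remainder exactly. Otherwise we treat the vertices in groups, and each group passes its unused fraction of a dimension to the next one in the form of a single vector. This adapts the spectral tetris construction of tight frames \cite{CFMWZ} to points in arbitrary position. The reservoir in Section~\ref{se:middle} follows the absorbing method of \cite{RRS}.

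Section~\ref{se:prelim} fixes notation, and Section~\ref{se:cyl} proves Theorem~\ref{th:cyl}. Sections~\ref{se:large}, \ref{se:small} and~\ref{se:middle} prove Theorem~\ref{th:all} for large, small and intermediate $j$. Theorem~\ref{th:pp} is proved in Section~\ref{se:inner}.

\section{Preliminaries}\label{se:prelim}

We rescale to diameter $\sqrt2$ and write $T^n=\sqrt2\,T_1^n$, $N=n+1$, $m=N-j$. The \emph{rank} of a flat is its dimension plus one, so $R_j$ refers to flats of rank $m$. The equality cases of our theorems are supplied by the following known values.

\begin{prop}[\cite{Pu80,St,BT}]\label{pr:known}
If $n$ is odd or $j\notin\{1,n-1\}$, then $R_j(T^n)^2=j/N$. If $n$ is even, then $R_1(T^n)^2=\frac{n+1}{n(n+2)}$ and $R_{n-1}(T^n)^2=\frac{(2n-1)^2}{4n(n+1)}$.
\end{prop}

All families of points $v_1,\dots,v_N$ below have diameter at most $\sqrt2$. They may contain repetitions and lie in any Euclidean space, and we identify points with their indices. Put
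\[ E_{il}=1-\tfrac12\|v_i-v_l\|^2\in[0,1]\quad(i\ne l),\qquad E_{ii}=0,\qquad G=I+E. \]
We write $E(A,B)=\sum_{i\in A,\,l\in B}E_{il}$ and $E(A)=E(A,A)$. If the coordinates of $z$ and of $z'$ sum to zero, then
\begin{equation}\label{eq:gram}
\Big(\sum z_iv_i\Big)\cdot\Big(\sum z'_lv_l\Big)=z^TGz'.
\end{equation}
For a probability vector $\alpha$ with $a=\sum\alpha_iv_i$, and any point $\phi$,
\begin{equation}\label{eq:var}
\sum\alpha_i\|v_i-\phi\|^2=1-\alpha^TG\alpha+\|a-\phi\|^2 .
\end{equation}
By the minimax theorem, the squared circumradius of a set $A$ of $q$ points is $1-\min\alpha^TG\alpha$, the minimum being over probability vectors on $A$. For such a vector write
\[ \alpha^TG\alpha=\frac1q+\frac{D(\alpha)}{q^2},\qquad D(\alpha)=\sum_{i\in A}(q\alpha_i-1)^2+q^2\alpha^TE\alpha . \]
With $d(\alpha)=\max_{i\in A}|q\alpha_i-1|$ and $q\ge2$ we have
\begin{equation}\label{eq:D}
D(\alpha)\ \ge\ \frac q{q-1}d(\alpha)^2+(1-d(\alpha))_+^2\,E(A)\ \ge\ \frac{E(A)}{1+E(A)}\,.
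\end{equation}
This contains Jung's bound: the squared circumradius is at most $1-1/q$, strictly so if $E(A)>0$.

We recall the case $j=1$. Split the vertices at random into sets $A,B$ of sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$. These sets lie in parallel hyperplanes, whose distance is at most that of the two centroids. By \eqref{eq:gram} the expected squared distance of the centroids is $(1/|A|+1/|B|)(1-\bar E)$, where $\bar E$ is the mean off-diagonal entry of $E$. Hence $R_1(S)\le R_1(T^n)$, strictly so if $E\neq0$.

\section{Smallest enclosing cylinders}\label{se:cyl}

\begin{proof}[Proof of Theorem~\ref{th:cyl}]
Let $\rho=R_{n-1}(T^n)$ and $E\ne0$. We must show $R_{n-1}(S)<\rho$. The case $n=2$ is the case $j=1$.

Let $n\ge3$ be odd. Split the vertices into halves $A,B$ with $E(A)>0$. The circumradius of $A$ is less than $\rho$, and that of $B$ is at most $\rho$. The line through the circumcenter of $B$ and a generic point near the circumcenter of $A$ has distance less than $\rho$ from all vertices.

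Now let $n=2q\ge4$ and $\kappa=1-\rho^2$. Then $1/q-\kappa=\frac9{4n(n+1)}$. If some $q+1$ vertices have circumradius less than $\rho$, we join their circumcenter to that of the other $q$ vertices and are done. Otherwise every $(q+1)$-set $A'$ carries an $\alpha$ with
\[ D(\alpha)\le(q+1)^2\kappa-(q+1)=\frac{(n+2)(7n-2)}{16n(n+1)}<\frac12 , \]
so that $E(A')<1$ by \eqref{eq:D}.

Choose a vertex $p$ such that $E$ does not vanish on the other $2q$ vertices. Their mean off-diagonal entry $\bar E$ then satisfies $0<\bar E<\frac1{q(q+1)}$. Split them into $q$-sets $A,B$ so that $Y=E(A,B)$ is minimal. Then $Y\le q^2\bar E$ and $E(A)+E(B)\ge2q(q-1)\bar E$. Thus
\begin{equation}\label{eq:Y}
Y<\frac q{q+1},\qquad q\big(E(A)+E(B)\big)\ge2Y,\qquad E(A)+E(B)>0 .
\end{equation}

We seek points $\phi,\phi'$ such that the distances $\|v_i-\phi\|$ for $i\in A$, $\|v_l-\phi'\|$ for $l\in B$, and $\|v_p-\frac12(\phi+\phi')\|$ are all less than $\rho$. By the minimax theorem it suffices to achieve this for each weighted mean of their squares. Fix weights, and let $\alpha,\beta$ be the induced probability vectors on $A,B$, with barycenters $a,b$. By \eqref{eq:var} we may move $\phi$ away from $a$ by less than $\sqrt{\alpha^TG\alpha-\kappa}$, and similarly for $\phi'$. So it suffices to prove
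\begin{equation}\label{eq:goal}
\big\|v_p-\tfrac12(a+b)\big\|<\rho+\tfrac12\sqrt{\alpha^TG\alpha-\kappa}+\tfrac12\sqrt{\beta^TG\beta-\kappa}\,.
\end{equation}
Put $X=q^2\alpha^TE\beta$ and $Z=\frac{n+1}n(D(\alpha)+D(\beta))$, which is positive. Define $\psi>0$ by $\psi(\psi+3)=4Z$; then $\psi\ge\min\{Z,\sqrt Z\}$. Square both sides of \eqref{eq:goal} and multiply by $4n(n+1)$. By \eqref{eq:gram} the left side becomes at most $4(n+1)^2+4Z+8\frac{n+1}nX$. Since $\sqrt{9+u}+\sqrt{9+u'}\ge3+\sqrt{9+u+u'}$ for $u,u'\ge0$, the right side becomes at least
\[ (2n+2+\psi)^2=4(n+1)^2+4Z+(4n+1)\psi . \]
It remains to show
\begin{equation}\label{eq:X}
8\,\tfrac{n+1}n\,X<(4n+1)\min\{Z,\sqrt Z\}.
\end{equation}

Let $r^2=d(\alpha)^2+d(\beta)^2$. For all $r\ge0$ we have $(1+r/\sqrt2)^2\le6r^2+2(1-r)_+^2$, and \eqref{eq:Y} gives $6Y\le q^2/(q-1)$. Hence, by \eqref{eq:D} and \eqref{eq:Y},
\[ X\le(1+r/\sqrt2)^2\,Y\le\tfrac{q^2}{q-1}r^2+2(1-r)_+^2Y\le q\big(D(\alpha)+D(\beta)\big). \]
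So the left side of \eqref{eq:X} is at most $4nZ$, which settles $Z\le1$.

Let $Z\ge1$ and, by symmetry, $d(\alpha)\le d(\beta)$. Then $d(\alpha)^2\le\frac{nZ}{2(n+1)}$. For $l\in B$ we have $E(A,l)\le\frac12E(A\cup\{l\})<\frac12$, so $X\le\frac q2(1+d(\alpha))$. The left side of \eqref{eq:X} is therefore at most $2(n+1)+\sqrt{2n(n+1)Z}$. This is less than $(4n+1)\sqrt Z$, because $2n(n+1)<(2n-1)^2$.
\end{proof}

\section{Axes of small dimension}\label{se:large}

\begin{prop}\label{pr:large}
There is an integer $Q_0$ such that for $m\ge3$ and $N\ge Q_0m$, any $N$ points lie within distance $\sqrt{1-m/N}$ of a flat of rank at most $m$.
\end{prop}

If $m$ divides $N$, one takes the circumcenters of $m$ equal blocks. In general some points are left over, and the next lemma provides their affine coordinates with respect to the centers of the blocks.

\begin{lemma}\label{le:coord}
There is a $c>0$ such that for $m\ge3$ and $Q\in\frac1m\Z$ there are finitely many $y_p\in\R^m$, $p\in P$, with the following properties.
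\begin{enumerate}[a)]
\item $\sum_ky_{pk}=\|y_p\|=1$.
\item Each $y_p$ has three nonzero entries, all of modulus at least $c$, and each coordinate is nonzero for at most $36$ indices $p$.
\item $\sum_py_py_p^T=\diag(g_1,\dots,g_m)$ with $Q-g_k\in\Z$ for all $k$.
\end{enumerate}
Consequently $\sum_py_{pk}=g_k\le36$ and $|P|=\sum_kg_k$.
\end{lemma}

\begin{proof}
Let $\omega=e^{2\pi\mathrm i/3}$. For $|u|=1$ define $y(u)\in\R^3$ by $y(u)_k=\frac13(1+2\operatorname{Re}(u\omega^{-k}))$. This vector satisfies a). It has a zero entry only if $u^3=1$, and $y(\omega^k)$ is the $k$th unit vector. The entries of $y(u)y(u)^T$ are real trigonometric polynomials of degree two. So if $\gamma\in\R^3$ has coordinate sum $12$ and $\mu=\sum\gamma_k\omega^k$, then any twelve unit numbers with $\sum u=\mu$ and $\sum u^2=\bar\mu$ give $\sum y(u)y(u)^T=\diag\gamma$.

Every class in $\R^3/\Z^3$ with integral coordinate sum contains such a $\gamma$ with $|\mu|\le1$, since the lattice $(1-\omega)\Z[\omega]$ has covering radius $1$. We use the twelve numbers $\pm u_l,w_l,\mathrm iw_l$ ($l=1,2,3$), where $\sum u_l^2=\bar\mu/2$ and $\sum w_l=\mu/(1+\mathrm i)$. To see that these exist, note that a number of modulus at most $3/4$ is a sum of three unit numbers, of which one is arbitrary and determines the other two continuously. Only finitely many of these representations contain a twelfth root of unity. By compactness we can therefore keep all $u_l^2$ and $w_l$ at a uniformly positive distance from those roots, which gives $c$.

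For $k=1,\dots,m-2$ place such a group of twelve vectors on the coordinates $k,k+1,k+2$, choosing its class so that $g_k\equiv Q \pmod 1$. Since $mQ\in\Z$, the last group can also achieve this for $g_{m-1}$ and $g_m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:large}]
We use induction on $m$. Put $Q=N/m$. All implied constants are absolute, and $Q\ge Q_0$ is large.

\emph{Step 1: removing a block.} Suppose that some $q^*=\lceil Q\rceil+1$ points have squared circumradius at most $1-1/Q$. At most $(m-1)Q-1$ points remain. For $m=3$ we split them into two sets of size at most $Q$ and apply Jung's bound. For $m>3$ we repeat points until there are $\lfloor(m-1)Q\rfloor$ and use induction. In both cases we add the circumcenter of the $q^*$ points to the flat.

So assume that every $q^*$-set carries an $\alpha$ with $D(\alpha)<q^*(q^*-Q)/Q\le3$. At most $12$ indices have $q^*\alpha_i<\frac12$, and hence:
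\begin{equation}\label{eq:twelve}
\text{if $|A|\le Q$, then $E(A')\le12$ for some $A'\subset A$ with $|A\setminus A'|\le12$.}
\end{equation}
Call a point $i$ \emph{central} if $E(i,B_i)\ge500$ for some set $B_i$ with $|B_i|\le Q/100$. Thirteen central points together with their sets $B_i$ would violate \eqref{eq:twelve}. So the set $X$ of central points has at most $12$ elements, and $B_0=\bigcup_{i\in X}B_i\setminus X$ has at most $Q/8$. A noncentral point has $E(i,A)=O(1)$ whenever $|A|\le Q$. By \eqref{eq:twelve} there is thus an absolute constant $M$ with $E(A)\le M$ for all sets $A$ of at most $Q$ noncentral points.

\emph{Step 2: the partition.} Let $Q'=(N-|X|)/m$ and $\kappa=1/Q'\ge1/Q$. Apply Lemma~\ref{le:coord} to $Q'$ and put $q_k=Q'-g_k$. Partition the noncentral points into $P$ and blocks $A_k$ of sizes $q_k$, with $B_0\subset A_1$, so that the sum of the numbers $\eps_k=E(A_k)\le M$ is maximal. Then for $p,p'\in P$ and $k\ne l$,
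\begin{equation}\label{eq:swap}
E(p,A_k)=O(\eps_k/Q),\qquad E_{pp'}=O(\eps_k/Q),\qquad E(A_k,A_l)=O(\eps_k+\eps_l).
\end{equation}
For the first bound, exchange $p$ with $i\in A_k\setminus B_0$ to get $E(p,A_k)-E_{pi}\le E(i,A_k)$, and sum over $i$. For the second, exchange $p,p'$ with the two points of $A_k\setminus B_0$ having the smallest $E(i,A_k)$. For the third, split $A_k\cup A_l$ anew at random, keeping $B_0$ in place; any two points end up in the same block with probability at least $\frac14$.

\emph{Step 3: the centers.} We identify affine combinations of the points with their coefficient vectors, so that $\|v_i-\phi\|^2=1-2(G\phi)_i+\phi^TG\phi$. Put
\[ t_k=1+\frac{\eps_k}{200(1+M)},\qquad \omega_k=1-\kappa t_kg_k,\qquad \phi_k=\omega_k\alpha_k+\kappa t_k\sum_py_{pk}e_p , \]
where $e_p$ is the $p$th unit vector and the probability vector $\alpha_k$ on $A_k$ is chosen to minimize $\phi_k^TG\phi_k$. Then $\alpha_k$ is supported on the points of $A_k$ farthest from $\phi_k$. We claim that the affine hull of $\phi_1,\dots,\phi_m$ has squared distance at most $1-\kappa$ from all points.

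The vector $\alpha_k$ minimizes $\omega_k\alpha^TG\alpha+\ell\cdot\alpha$, where $\sum_i|\ell_i|=O(\eps_k/Q^2)$ by \eqref{eq:swap}. Comparison with the uniform vector gives $D_k:=D(\alpha_k)=O(\eps_k)$. Hence the entries of $\alpha_k$ are $O(1/Q)$ and $\ell\cdot\alpha_k=O(Q^{-3})$. Comparison with the uniform vector on a set of $q_k-12$ points given by \eqref{eq:twelve} now yields $D_k\le25$. Also $D_k\ge\eps_k/(1+M)$ by \eqref{eq:D}.

\emph{Points of $A_k$.} We have $\kappa^2(g_k+g_k^2/q_k)=\kappa g_k/q_k=1/q_k-\kappa$. So \eqref{eq:gram} and \eqref{eq:swap} give $\|\phi_k-\alpha_k\|^2=t_k^2\kappa g_k/q_k+O(\eps_k/Q^3)$ for the distance of these two points. By \eqref{eq:var}, the largest squared distance from $\phi_k$ to a point of $A_k$ is
\[ 1-\kappa-\frac{D_k}{q_k^2}+(t_k^2-1)\frac{\kappa g_k}{q_k}+O\Big(\frac{\eps_k}{Q^3}\Big). \]
This is at most $1-\kappa$, since $(t_k^2-1)\kappa g_k/q_k\le108(t_k-1)/q_k^2\le0.54\,D_k/q_k^2$.

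\emph{Points of $P$.} From \eqref{eq:swap} and Lemma~\ref{le:coord}\,c) we obtain
\[ (G\phi_k)_p=\kappa t_ky_{pk}+O\Big(\frac{\eps_k}{Q^2}\Big),\qquad \phi_k^TG\phi_l=\kappa\delta_{kl}+O\Big(\frac{\eps_k+\eps_l}{Q^2}\Big). \]
The squared distance from $v_p$ to $\sum_ky_{pk}\phi_k$ is therefore
\[ 1-\kappa-\sum_{k:\,y_{pk}\ne0}\Big(2\kappa(t_k-1)y_{pk}^2+O(\eps_k/Q^2)\Big)\ \le\ 1-\kappa , \]
by Lemma~\ref{le:coord}\,b).

\emph{Central points.} Since $D_1\le25$, all but $100$ entries of $\alpha_1$ are at least $\kappa/2$. For $i\in X$ this gives $(G\phi_1)_i\ge\frac\kappa4(500-12-100)-72\kappa=25\kappa$. As $\phi_1^TG\phi_1\le2\kappa$, we get $\|v_i-\phi_1\|^2\le1-\kappa$.
\end{proof}

\section{Replacing points by a vector}\label{se:small}

A \emph{system} $\A$ consists of a nonempty family of points, each with \emph{budget} $s\in(0,1)$, and at most one vector $x$ with $\|x\|\le1$ and budget $\theta\in[0,1]$. If there is no vector, the terms involving $x$ or $\theta$ are omitted. We denote the elements by $v_e$ and their budgets by $s_e$. The \emph{cost} of $\A$ is $\sum(1-s_e)$.

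A flat \emph{serves} $\A$ if its squared distance from each point is at most $s$ and the squared distance of $x$ from its direction space is at most $\theta$. The system is \emph{solvable} if it is served by a flat whose rank is at most the cost. Our aim is to show that $N$ points with $s=j/N$ are solvable.

If a flat serves $\A$, then its image under a linear contraction serves the image of $\A$. In particular we may \emph{lift} elements, that is, add components in new, mutually orthogonal directions. Call $z\in\R^\A$ \emph{admissible} if its coordinates at the points sum to zero.

\begin{lemma}\label{le:rel}
Let $\|r_e\|^2\le s_e$ for all $e$, and let $\sum z_er_e=\sum z_ev_e$ for all $z$ in a $J$-dimensional space of admissible vectors. Then $\A$ is served by a flat of rank at most $|\A|-J$.
\end{lemma}

\begin{proof}
The elements $v_e-r_e$ satisfy $J$ independent affine relations. Take the flat that they span.
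\end{proof}

Let $\|h\|\le1$ and $\sigma\in[0,1]$. We call a system $\A_1$ \emph{replaceable} by $(h,\sigma)$ if its cost is $m_1+1-\sigma$ with $m_1\in\Z$ and the following holds: for every orthogonal projection $T$ with $\|Th\|^2\le\sigma$, the system $T\A_1$ is served by a flat of rank at most $m_1$.

\begin{lemma}\label{le:rep}
Let $\A$ consist of $\A_1$ and a nonempty set $V$ of further points, and let $\A_1$, or a lift of it, be replaceable by $(h,\sigma)$. Let $\A_2$ consist of $V$ and the vector $h$ with budget $\sigma$. If $\A_2$ is served by a flat of rank $m_2$, then $\A$ is served by a flat of rank at most $m_1+m_2$. In particular, if $\A_2$ is solvable, then so is $\A$.
\end{lemma}

\begin{proof}
Let $F_2$ serve $\A_2$, and let $T$ be the orthogonal projection whose kernel is the direction space of $F_2$. Then $\|Th\|^2\le\sigma$, so some $F_1$ of rank at most $m_1$ serves $T\A_1$. The affine hull of $F_1\cup F_2$ contains $F_1+\ker T$ and hence serves $\A$. The costs of $\A$ and $\A_2$ differ by $m_1$.
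\end{proof}

\begin{prop}\label{pr:small}
Let $s\le1/400$ and $\theta\le1/2$, and let the total budget $\sum s_e$ be a positive integer $j$. If $j\ge2$, or if the number of points is even, then the system is solvable.
\end{prop}

\begin{proof}
We repeatedly use that $\|\sum\pm y_k\|^2\le\sum\|y_k\|^2$ for suitable signs, one of which may be prescribed. Let $j=1$. Pair the points and choose signs such that $w=\sqrt\theta x+\sum\pm\sqrt s(v_i-v_l)$ has norm at most $1$. If $z$ is the coefficient vector of $w$, Lemma~\ref{le:rel} applies with $r_e=z_ew$.

Let $j\ge2$. Take $k$ disjoint pairs of points, where $\tau=1-\theta-2(k+1)s\in[\frac32s,\frac72s)$. Form from them and $x$ a signed sum $y$ as above, so that $\|y\|^2\le1-\tau-2s$. Take a set $B$ of $L\in\{153,154\}$ further points, with $L$ of the same parity as the number of all points. Then $\sigma=(L-2)s-\tau$ satisfies $42\tau\le\sigma\le\frac12$. The chosen elements form a system $\A_1$ of total budget $1+\sigma<2$, so a positive even number of points remains. By Lemma~\ref{le:rep} and induction on $j$, it suffices to find $h$ such that $\A_1$ is replaceable by $(h,\sigma)$.

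Let $\delta\ge0$ be the maximum of $2sE_{il}-2\sqrt s\,y\cdot(v_i-v_l)$ over distinct $i,l\in B$. For a maximizing pair, $y'=y+\sqrt s(v_i-v_l)$ satisfies $\|y'\|^2\le1-\tau-\delta$. We divide the rest of $B$ into \emph{pieces}: one quadruple, one triple if $L$ is odd, and pairs. On these we define coefficients
\[
\begin{array}{lll}
\text{quadruple:}& a=\frac12\sqrt{\tau'}\,(1,1,-1,-1),& b=\frac12\sqrt{4s-\tau'}\,(1,-1,1,-1),\\[.5ex]
\text{triple:}& a=\frac12\sqrt{3s}\,(1,-1,0),& b=\frac12\sqrt s\,(1,1,-2),\\[.5ex]
\text{pair:}& a=0,& b=\sqrt s\,(1,-1),
\end{array}
\]
where $\tau'=\tau$ for even $L$ and $\tau'=\tau-\frac32s$ for odd $L$. On each piece $a\cdot b=0$ and $a_i^2+b_i^2=s$. In total $\sum a_i^2=\tau$ and $\sum b_i^2=\sigma$. Number the quadruple so that $E_{14}+E_{23}$ is the largest of the three such sums, and the triple so that $E_{12}$ is its smallest entry. Then $a^TEa\le0$ and $b^TEb\le0$ on each piece.

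Change the signs of $a$ on the pieces so that $w=y'+\sum a_iv_i$ has $\|w\|^2\le1-\delta$. Extend $a$ to $\A_1$ by the coefficients of $y'$, and extend $b$ by zero. By the choice of $\delta$, on $B$ we have $E_{il}\le\delta/(2s)$, and $y\cdot v_l$ varies by at most $\delta/(2\sqrt s)$. At most nine $a_i$ with $i\in B$ are nonzero. Hence $f_l=y\cdot v_l+\sum_{i\in B}a_iE_{il}$ varies on $B$ by at most $5\delta/\sqrt s$.

Only now do we form the pairs, from points that are consecutive in the order of the $f_l$. Change the signs of $b$ on the pieces so that $h=\sigma^{-1/2}\sum b_lv_l$ has norm at most $1$. By \eqref{eq:gram}, $\sqrt\sigma\,w\cdot h=\sum b_lf_l$. The quadruple, the triple and all pairs together contribute at most $10\delta$, $5\delta$ and $5\delta$ to this sum in absolute value. So $|w\cdot h|\le20\delta/\sqrt\sigma$.

Let $\|Th\|^2\le\sigma$. Put $U=Th/\sqrt\sigma$, and let $\mathcal E$ be the image of the unit ball under $(I-UU^T)^{1/2}$. We claim that
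\begin{equation}\label{eq:V}
\|Tw-\tau V\|\le1-\tau\quad\text{for some }V\in\mathcal E .
\end{equation}
If $\delta\ge2\tau$, take $V=0$. Otherwise $\beta=2\tau/\sigma\le\frac1{21}$ satisfies $\beta(w\cdot h)^2\le400\beta^2\delta\le(1-\beta)\delta$. Thus the Gram matrix of $w$ and $\sqrt\beta h$ is at most $I$, and $ww^T+\beta hh^T\preceq I$. For a unit vector $\xi$ and $\zeta=T\xi$ we obtain
\[ \xi\cdot Tw\le\tfrac12\big(1+(\zeta\cdot w)^2\big)\le1-\tau(\xi\cdot U)^2\le1-\tau+\tau\sqrt{1-(\xi\cdot U)^2}\,. \]
The square root is the support function of $\mathcal E$, so \eqref{eq:V} follows.

Put $r_i=a_iV+b_iU$ on the pieces, and $r_e=a_e(Tw-\tau V)/(1-\tau)$ for the other elements of $\A_1$. Since $VV^T+UU^T\preceq I$, all $\|r_e\|^2\le s_e$. Moreover $\sum a_er_e=Tw$ and $\sum b_er_e=\sqrt\sigma\,Th$. By Lemma~\ref{le:rel}, $T\A_1$ is served by a flat of rank at most $|\A_1|-2=m_1$.
\end{proof}

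\section{The intermediate range}\label{se:middle}

Fix a small $c_0>0$, on which all constants in this section may depend. We consider systems with $s\in[c_0,1-c_0]$ and $\theta\in[c_0/2,1-c_0/2]$. We first show that nearly regular systems of bounded size are replaceable, and then find such systems by Ramsey's theorem.

For an orthogonal projection $W$ on $\R^\A$ put $H=I-W$. For $\lambda\in\R^\A$ put $\Lambda=\diag\lambda$ and
\[ \mathcal Q_W(\lambda)=\lambda^T(H\circ W)\lambda=\|H\Lambda W\|_F^2=\sum_{e<f}W_{ef}^2(\lambda_e-\lambda_f)^2 . \]
Here $\circ$ is the entrywise product and $\|\cdot\|_F$ the Frobenius norm.

\begin{lemma}\label{le:pattern}
There is a $\gamma_0>0$ with the following property. Let the number $L$ of points be large, let $\sigma\in[0,1]$, and let $J=\sum s_e+1-\sigma$ be an integer. Then there are an orthogonal projection $W$ onto a $J$-dimensional space of admissible vectors and a unit vector $b=Wb$, with $b_x=0$ and $|b_i|\le\sqrt{2/L}$, such that
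\[ W_{ee}=s_e+(1-\sigma)b_e^2\ \text{ for all }e,\qquad \mathcal Q_W(\lambda)\ge\gamma_0\|\lambda\|^2\ \text{ for all }\lambda\perp\one . \]
\end{lemma}

\begin{proof}
Index the points by $\Z/L\Z$. Choose a random set of frequencies $\Omega=-\Omega$ that avoids $0,\pm1,\pm2,L/2$ and whose size is the even one of $J-2$, $J-3$. For $k\ne0$, the number $|(\Omega+k)\setminus\Omega|$ has mean $s(1-s)L+O(1)$. By Azuma's inequality we can fix $\Omega$ such that all these numbers are at least $\frac12s(1-s)L$. Let $W_\Omega$ be the real projection onto the frequencies in $\Omega$, and let $\bar\lambda$ be the mean of $\lambda$ over the points. Expanding $\lambda$ in characters gives $\mathcal Q_{W_\Omega}(\lambda)\ge\frac12s(1-s)\sum_i(\lambda_i-\bar\lambda)^2$.

Add to the range of $W_\Omega$ two or three of the real unit Fourier vectors of frequencies $1$ and $2$, to reach dimension $J$. Call the first one $b$. If $x$ is present, replace the second one, $u$, by $\sqrt\theta e_x+\sqrt{1-\theta}\,u$. Let $W^0$ be the resulting projection. Its entries between points differ from those of $W_\Omega$ by $O(1/L)$. Its $x$-row contributes to $\mathcal Q_{W^0}(\lambda)$ the amount
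\[ \theta(1-\theta)\sum_iu_i^2(\lambda_x-\lambda_i)^2\ge\theta(1-\theta)\Big(\tfrac12(\lambda_x-\bar\lambda)^2-\tfrac2L\sum_i(\lambda_i-\bar\lambda)^2\Big). \]
Hence $\mathcal Q_{W^0}(\lambda)\ge4\gamma_0\|\lambda\|^2$ on $\one^\perp$ for some $\gamma_0>0$. The diagonal of $W^0$ has the required sum and is at Euclidean distance $O(L^{-1/2})$ from the required diagonal.

Let $p$ be the normalized indicator vector of the points. Consider the compact manifold of orthogonal projections of rank $J$ with $Wp=0$ and $Wb=b$. Its tangent vectors are $Y+Y^T$ with $Y=H'YW'$, where $H'=H-pp^T$ and $W'=W-bb^T$. The derivative of $\lambda\cdot\diag W$ in this direction is $2\tr((H'\Lambda W')^TY)$, and
\[ \|H'\Lambda W'\|_F\ge\sqrt{\mathcal Q_W(\lambda)}-O(L^{-1/2})\|\lambda\| . \]
Also $\sqrt{\mathcal Q_W(\lambda)}\ge\sqrt{\mathcal Q_{W^0}(\lambda)}-2\|W-W^0\|\,\|\lambda\|$. So in a ball of constant radius about $W^0$, the differential of $W\mapsto\diag W$ maps onto $\one^\perp$ and has a right inverse of norm $O(1)$. The segment from $\diag W^0$ to the required diagonal therefore lifts to a path of length $O(L^{-1/2})$. Its endpoint is the desired $W$.
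\end{proof}

The next lemma corrects small deviations from the budgets. Families of vectors are written as the rows of a matrix.

\begin{lemma}\label{le:equal}
Let $Hr^0=0$, let $\Gamma$ be the Gram matrix of the rows of $r^0$, and let $\gamma>0$ satisfy $\mu^T(H\circ\Gamma)\mu\ge\gamma\|\mu\|^2$ for all $\mu\perp\one$. If $\delta\in\R^\A$ satisfies $\|\delta\|<\gamma/2$ and $\sum\delta_e+\|\delta\|^2/(2\gamma)\le0$, then some $r=r^0+Hy$ has $\|r_e\|^2\le\Gamma_{ee}-\delta_e$ for all $e$.
\end{lemma}

\begin{proof}
For $\lambda=\one+\mu\ge0$ with $\mu\perp\one$ put $\Phi(\lambda)=\inf_y\sum\lambda_e(\|r_e\|^2-\Gamma_{ee}+\delta_e)$. By the minimax theorem it suffices to show $\Phi\le0$. The function $\Phi$ is concave, and $\Phi(\one)=\sum\delta_e$. For $\|\mu\|\le1$ we have $\Lambda\preceq2I$, and the choice $y=-\frac12\Lambda r^0$ gives
\[ \Phi(\lambda)\le\lambda\cdot\delta-\tfrac12\|H\Lambda r^0\|_F^2\le\sum\delta_e+\mu\cdot\delta-\tfrac\gamma2\|\mu\|^2 . \]
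For $\|\mu\|=1$ this is less than $\Phi(\one)$. So $\Phi$ attains its maximum where $\|\mu\|\le1$, and there the bound is at most $\sum\delta_e+\|\delta\|^2/(2\gamma)$.
\end{proof}

\begin{lemma}\label{le:cell}
There are $L_0$ and $\eps>0$ with the following property. Let $\A$ have $L\in[L_0,3L_0]$ points, with $0\le E_{il}\le\eps$ and $|x\cdot(v_i-v_l)|\le\eps$ for all $i,l$. Write its cost as $m_1+1-\sigma$ with $m_1\in\Z$ and $0<\sigma\le1$.
\begin{enumerate}[a)]
\item If $\sigma=1$, then $\A$ is solvable.
\item If $\sigma\le1-c_0/2$, then $\A$ is replaceable by $(h,\sigma)$, where $h=\sum z_iv_i$ is a combination of its points with $\sum z_i=0$ and $\sum|z_i|\le4L_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose $L_0$ large and then $\eps$ small. Lift $x$ to a unit vector, and let $\xi_i=x\cdot(v_i-\bar v)$, where $\bar v$ is the centroid of the points. For admissible $z$ we have $\|\sum z_ev_e\|^2=z^T(I+\Delta)z$, where $\Delta_{il}=E_{il}$, $\Delta_{xi}=\Delta_{ix}=\xi_i$ and $\Delta_{xx}=0$.

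Take $W,b$ from Lemma~\ref{le:pattern}, so that $J=|\A|-m_1$, and put $\tilde W=W-(1-\sigma)bb^T$. We may permute the point coordinates of $W$ and $b$, and reverse the $x$-coordinate. Under a random permutation, $\sum_{i\ne l}E_{il}\tilde W_{il}$ has mean $-\frac s{L-1}\sum_{i\ne l}E_{il}$. The sum $\sum_i\xi_i\tilde W_{xi}$ is bounded in modulus by $\|\xi\|$ and has second moment $\theta(1-\theta)\|\xi\|^2/(L-1)$. Hence for some permutation and sign
\begin{equation}\label{eq:gain}
\tr(\Delta\tilde W)\le-c_1\|\Delta\|_F ,
\end{equation}
where $c_1>0$ depends only on $c_0$ and $L_0$. Let $h$ be $\sum b_iv_i$, normalized to unit length.

In case a) put $T=I$ and $u=0$. In case b) let $\|Th\|^2\le\sigma$, and let $u$ be the multiple of $(I-T)h$ with $u\cdot h=\sqrt{1-\sigma}$; then $\|u\|\le1$. The map $T_0=(I-uu^T)^{1/2}$ satisfies $T=TT_0$, so it suffices to serve $T_0\A$ by a flat of rank at most $m_1$.

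Put $r_e^0=T_0\sum_fW_{ef}v_f$ and $\nu_e=u\cdot\sum_fW_{ef}v_f$. The Gram matrix of $r^0$ is $\Gamma=W+W\Delta W-\nu\nu^T$. We have $W\nu=\nu$ and $\|\nu\|^2\le1+\|\Delta\|$. Write $\nu=\beta b+\eta$ with $\eta\perp b$. Then $\beta^2=(1-\sigma)(1+b^T\Delta b)$. In case b) it follows that $\|\eta\|^2\le\sigma+2\|\Delta\|\le1-c_0/4$, and in case a) we have $\eta=0$.

Since $\eta\eta^T\preceq\|\eta\|^2W$ and $|b_e|\le\sqrt{2/L}$, the Schur product theorem gives
\[ H\circ\Gamma\succeq\tfrac{c_0}4\,H\circ W-\big(\|\Delta\|+O(L^{-1/2})\big)I . \]
So the first hypothesis of Lemma~\ref{le:equal} holds with $\gamma=c_0\gamma_0/8$. Next,
\[ \Gamma_{ee}-s_e=\delta'_e-2\beta b_e\eta_e-\eta_e^2,\qquad \delta'_e=(W\Delta W)_{ee}-(1-\sigma)(b^T\Delta b)b_e^2 . \]
We keep only a small part of the last term of $\Gamma_{ee}-s_e$ and put $\delta_e=\delta'_e-2\beta b_e\eta_e-L^{-1/2}\eta_e^2$. Then $\Gamma_{ee}-\delta_e\le s_e$. As $\sum\delta'_e=\tr(\Delta\tilde W)$, \eqref{eq:gain} yields
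\[ \sum\delta_e\le-c_1\|\Delta\|_F-L^{-1/2}\|\eta\|^2,\qquad \|\delta\|\le2\|\Delta\|_F+7L^{-1/2}\|\eta\| . \]
For large $L_0$ and then small $\eps$, the hypotheses on $\delta$ in Lemma~\ref{le:equal} follow. That lemma gives $r=r^0+Hy$ with $\|r_e\|^2\le s_e$. Finally, apply Lemma~\ref{le:rel} to $T_0\A$ and the range of $W$.
\end{proof}

\begin{prop}\label{pr:middle}
If $N$ is large in terms of $c_0$ and $s=j/N\in[c_0,1-2c_0]$, then any $N$ points are solvable.
\end{prop}

\begin{proof}
Adding a point changes $\sigma$ by $s$ modulo $1$. So for one of the sizes $L\in\{L_0,L_0+1\}$ we have $\sigma\in[c_0/2,1-c_0/2]$. A \emph{step} applies Lemmas~\ref{le:cell}\,b) and~\ref{le:rep} to the current vector, if there is one, and to that number of points. Put $\eps_1=\min\{c_0,\eps/(20L_0)\}$. Call a set of points \emph{homogeneous of level $t\ge0$} if its off-diagonal entries $E_{il}$ lie in $[t,t+\eps_1]$.

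By Ramsey's theorem there is an $R>L_0+1$ such that any $R$ points contain a homogeneous set of $L_0+1$ points on which $x\cdot v_i$ varies by at most $\eps$. Lifting each of these by a component of squared length $t$ makes the level $0$, and we can perform a step. Continue until at most $R$ points remain, and serve these and the last vector by the flat that they span. This shows that for all $N'$ and all $s'\in[c_0,1-c_0]$,
\begin{equation}\label{eq:approx}
\text{$N'$ points of budget $s'$ are served by a flat of rank $\le N'(1-s')+R+1$.}
\end{equation}

To remove the error term, we first set aside a homogeneous \emph{reservoir} of $K$ points, where $K$ is a large constant. Let $t$ be its level.

Suppose that $t\ge\eps_1$. Dilated by $(1-\eps_1)^{-1/2}$, the reservoir still has diameter at most $\sqrt2$. Apply \eqref{eq:approx} to it with $s'=s/(1-\eps_1)$, and to the other points with $s'=s$. The joint flat has rank at most $N(1-s)-K(s/(1-\eps_1)-s)+2R+2$. For large $K$ this is at most $N(1-s)$.

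Suppose that $t<\eps_1$, so that $E_{il}\le2\eps_1$ on the reservoir. Perform steps outside the reservoir until only a set $X$ of at most $R$ points remains there. By the pigeonhole principle, the reservoir contains a set $B$ of $(2R+3)(L_0+1)$ points on which $x\cdot v_l$, and each $E_{wl}$ with $w\in X$, varies by at most $\eps_1$. Perform a step in $B$. Then, for each $w\in X$ in turn, perform a step with $w$ and points of $B$, followed by a step with points of $B$ only.

These steps are legitimate. Lifting $w$ by a component of squared length $2\min_{l\in B}E_{wl}$ brings its entries $E_{wl}$, $l\in B$, into $[0,\eps_1]$. After the first step in $B$, the current vector is $h=\sum z_iv_i$ as in Lemma~\ref{le:cell}\,b). By \eqref{eq:gram}, for two points $l,l'$ of the next step,
\[ |h\cdot(v_l-v_{l'})|=\Big|\sum z_i(E_{il}-E_{il'})\Big|\le12L_0\eps_1\le\eps . \]
Here we use $\sum z_i=0$ and the fact that two consecutive steps involve at most one point of $X$.

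Now at least $L_0$ reservoir points and no other points remain, and the current vector is a combination of reservoir points. The same estimate allows us to perform steps until the number of points lies in $[L_0,3L_0]$. Every step has reduced the cost by an integer, and the initial cost was $N-j$. So Lemma~\ref{le:cell}\,a) applies to the last system, and Lemma~\ref{le:rep} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
The cases $j\in\{1,n-1,n\}$ were treated in Sections~\ref{se:prelim} and~\ref{se:cyl}. In the other cases $j\ge2$ and $m\ge3$, and by Proposition~\ref{pr:known} we must show $R_j(S)^2\le j/N$ for diameter $\sqrt2$. This follows from Proposition~\ref{pr:small} if $j\le N/400$, and from Proposition~\ref{pr:large} if $m\le N/Q_0$. The remaining values are covered for large $N$ by Proposition~\ref{pr:middle} with $c_0=\min\{1/400,1/(2Q_0)\}$.
\end{proof}

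\section{Connections to inner radii}\label{se:inner}

We combine a maximal volume argument, in the spirit of Pukhov's bound for symmetric bodies \cite{Pu79}, with Steinhagen's theorem \cite{St}. The latter gives $R_1\le\sqrt{n+1}\,r_n$. After a linear map it says: if $C_0=\frac12(C-C)$ contains a full-dimensional ellipsoid $\mathcal E$ centered at the origin, then $C$ contains a translate of $\mathcal E/\sqrt{n+1}$.

\begin{proof}[Proof of Theorem~\ref{th:pp}]
Among the affine maps $f=(f_1,\dots,f_j)$ that send $C$ into the unit ball of $\E^j$, choose one whose linear part $A$ maximizes $\det AA^T$. We may assume that the rows $A_1,\dots,A_j$ are orthogonal and that $\tau=\|A_j\|$ is their smallest norm. Then $R_j(C)\le1/\tau$. Let $U$ be the orthogonal complement of $A_1,\dots,A_{j-1}$, which has dimension $i$.

Let $g$ be a vector at which the support function of $C_0$ equals $1$. Then $|g\cdot x+c|\le1$ on $C$ for some $c$, and
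\[ x\mapsto\Big(\sqrt{1-1/j}\,f_1(x),\ \dots,\ \sqrt{1-1/j}\,f_{j-1}(x),\ (g\cdot x+c)/\sqrt j\Big) \]
is a competitor of $f$. Since $(1-1/j)^{j-1}\ge1/e$, maximality shows that the projection of $g$ onto $U$ has length at most $\tau\sqrt{ej}$. Thus $C_0$ contains the ball in $U$ of radius $1/(\tau\sqrt{ej})$ about the origin. Every smaller concentric ball in $U$ lies in a full-dimensional centered ellipsoid inside $C_0$. Steinhagen's theorem now gives $r_i(C)\ge R_j(C)/\sqrt{ej(n+1)}$. The bound $i+1$ is that of \cite{Pu79,Pe}.

Ball \cite{Ba} proved $r_i(T^n)=1/\sqrt{i(i+1)}$. By Proposition~\ref{pr:known}, the quotient of the regular simplex is therefore at least $\sqrt{j\,i(i+1)/N}$, where $N=i+j$. If $j\le N/4$, our first bound exceeds this by a factor of at most $\sqrt e\,N/i\le\frac43\sqrt e<2.2$. If $j>N/4$, the second bound exceeds it by the factor $\sqrt{(N+1)/j+1/i}\le\sqrt{4.5}<2.2$.
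\end{proof}

\end{document}
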